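# A short proof of the Chaumont–Pellas creeping formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Pellas computed the probability that a bivariate subordinator creeps through the graph of a continuous non-increasing function. We give a short proof from first principles, by measuring the time spent in a thin strip on each side of the graph. One chain of inequalities gives the law of the creeping point, its joint law with the creeping time, and the absence of jumps onto the graph. No earlier result on creeping is used.

## 1. The theorem

Let $X=(Y,Z)$ be a bivariate subordinator, that is, a possibly killed Lévy process started at $0$ with non-decreasing coordinates. It equals $(\infty,\infty)$ from its lifetime $\zeta$ onwards. Write $\mathbf d=(d_Y,d_Z)$ for its drift. On $[0,\infty)^2$ put
$$p_t(dx)=\mathbb P(X_t\in dx),\qquad U=\int_0^\infty p_t\,dt .$$

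Let $f:(0,\infty)\to(0,\infty)$ be continuous and non-increasing, with $f(0)\in(0,\infty]$ and $f(\infty)$ defined as limits. Set
$$Q=(0,\infty)^2,\qquad \Gamma=\{(u,f(u)):u>0\},\qquad S=\inf\{t:Z_t>f(Y_t)\}.$$
For $w=(a,b)\in[0,\infty)^2$, define a positive, locally finite measure on $(0,\infty)$ by
$$m_w(du)=b\,du-a\,df(u).$$
In particular, $m_{\mathbf d}(du)=d_Z\,du-d_Y\,df(u)$.

We leave aside the trivial case where $X$ is unkilled and either $Z\equiv0$, or $Y\equiv0$ and $f(0)=\infty$. In that case $X$ stays on an axis, $S=\infty$, and both formulas below read $0=0$.

**Theorem** (Chaumont and Pellas [3, Theorem 2.1]). *Suppose that the restriction of $U$ to $Q$ has a continuous density $v$.*

1. *Almost surely $0<S<\infty$ and $X_{S-}$ is finite. The process jumps neither from nor onto the graph:*
$$\mathbb P(X_{S-}\in\Gamma,\ \Delta X_S\ne0)=\mathbb P(X_S\in\Gamma,\ \Delta X_S\ne0)=0 .$$

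2. *For $0\le u_0<u_1\le\infty$,*
$$\mathbb P\big(Z_S=f(Y_S),\ u_0<Y_S<u_1\big)=\int_{u_0}^{u_1}v(u,f(u))\,m_{\mathbf d}(du).$$

3. *Suppose that each $p_t$ has a density $p_t(y,z)$ on $Q$, jointly continuous on $(0,\infty)\times Q$. Then, for $0\le u_0<u_1\le\infty$ and $0\le t_0<t_1\le\infty$,*
$$\mathbb P\big(Z_S=f(Y_S),\ u_0<Y_S<u_1,\ t_0<S<t_1\big)=\int_{u_0}^{u_1}\!\int_{t_0}^{t_1}p_t(u,f(u))\,dt\,m_{\mathbf d}(du).$$

### Previous work

A one-dimensional subordinator with positive drift creeps over a level with probability equal to its drift times its renewal density. Without drift it does not creep. These results are due to Neveu [8] and Kesten [7]; see also [2, Chapter III] and Andrew's short proof [1].

Griffin and Maller [6] treated a bivariate subordinator crossing a line parallel to an axis. Chi [4, Section 3.1] obtained the formula when $Y_t=t$, the subordinator $Z$ has no drift, and $f$ is differentiable. For stable $Z$, see also [5, Proposition 4.1].

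The only proof of the full theorem that I know is the original one [3, Section 5]. It covers the graph by small rectangles and classifies the ways of leaving each of them. Creeping exits are computed from identities for horizontal and vertical lines. Exits by a jump are estimated with the quadruple law [6, Theorem 4.2]. The resulting Riemann–Stieltjes sums are then passed to the limit. Part 1 is proved separately beforehand.

### What is new

The contribution here is the proof. It needs no subdivision of the graph, no creeping formula for lines or levels, and no overshoot law. Its probabilistic inputs are the Lévy–Itô decomposition, the compensation formula and the strong Markov property. Zero drifts, killing, and flat or singular parts of $f$ need no separate treatment.

Comparing a creeping probability with the renewal measure of a short interval is classical for fixed levels; see [2, Chapter III] and [6, Theorem 3.1]. The new step is to obtain matching bounds for a curve from two translations of it. The process always moves at least as fast as its drift, so it spends time at most $\varepsilon$ between $\Gamma-\varepsilon\mathbf d$ and $\Gamma$. Just after a stopping time it moves barely faster than its drift. So if it hits $\Gamma$, and $w$ is slightly larger than $\mathbf d$, it is likely to spend time at least $\varepsilon$ between $\Gamma$ and $\Gamma+\varepsilon w$.

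Section 2 is the whole proof. Section 3 contains two complements.

## 2. Proof

### Preliminaries

Vectors are ordered coordinatewise. We regard killing as a last jump, of size $(\infty,\infty)$, and give the Lévy measure $\Pi$ an atom there equal to the killing rate. Then $\int(1\wedge|x|)\,\Pi(dx)<\infty$. The Lévy–Itô decomposition and the compensation formula (see [2]) state that
$$X_t=t\mathbf d+\sum_{s\le t}\Delta X_s,\qquad \mathbb E\sum_{t:\,\Delta X_t\neq0}h(t,X_{t-},\Delta X_t)=\iiint h(t,x,x')\,\Pi(dx')\,p_t(dx)\,dt$$
for Borel $h\ge0$. We use three consequences.

**(a)** *For all $t,\varepsilon\ge0$, we have $X_{t+\varepsilon}\ge X_t+\varepsilon\mathbf d$.*

**(b)** *If $w=\mathbf d+(\delta,\delta)$ with $\delta>0$, then $\mathbb P(X_\varepsilon\not\le\varepsilon w)\to0$ as $\varepsilon\downarrow0$.* Indeed, on this event $\sum_{t\le\varepsilon}(|\Delta X_t|\wedge\varepsilon\delta)\ge\varepsilon\delta$. The mean of this sum is at most $\varepsilon\int(|x|\wedge\varepsilon\delta)\,\Pi(dx)=o(\varepsilon)$, so Markov's inequality applies.

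**(c)** *Almost surely no jump starts from $\Gamma$.* Indeed, $\Gamma\subset Q$ is Lebesgue-null, so $U(\Gamma)=0$. As in [3], take $h=\mathbf 1_\Gamma(x)$.

Put $f(y)=f(0)$ for $y<0$, and let
$$B=\{(y,z)\in\mathbb R^2:z\le f(y)\}.$$
This set is closed and $\partial B\cap Q=\Gamma$. If $x\in B$ and $x'\le x$, then $x'\in B$. Hence $S$, the exit time from $B$, is a stopping time, and
$$X_t\in B\ \text{ for }t<S,\qquad X_t\notin B\ \text{ for }t>S. \tag{1}$$

Since $B$ is a neighbourhood of $0$, we have $S>0$. If $X$ is killed, then $S\le\zeta<\infty$. Otherwise, outside the trivial case, $Z_t\to\infty$ while $f(Y_t)$ is non-increasing and eventually finite, so again $S<\infty$. As $S\le\zeta$, the left limit $X_{S-}$ is finite.

### The area of a thin strip

For $w=(a,b)\ge0$, define the strips above and below the graph by
$$A^+_{\varepsilon w}=(B+\varepsilon w)\setminus B,\qquad A^-_{\varepsilon w}=B\setminus(B-\varepsilon w)=A^+_{\varepsilon w}-\varepsilon w .$$

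**Lemma.** *For $g\in C_c(Q)$, extended by zero, and for either sign,*
$$\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_{A^\pm_{\varepsilon w}}g(x)\,dx=I_w(g):=\int_0^\infty g(u,f(u))\,m_w(du).$$

*Proof.* For $y>\varepsilon a$, the vertical section of $A^+_{\varepsilon w}$ at $y$ is the interval $(f(y),f(y)+\ell_\varepsilon(y)]$, where
$$\ell_\varepsilon(y)=\varepsilon b+f(y-\varepsilon a)-f(y)=\varepsilon b-\int_{y-\varepsilon a}^{y}df(u).$$
For $k\in C_c(0,\infty)$ and small $\varepsilon$, Fubini's theorem gives
$$\frac1\varepsilon\int k(y)\ell_\varepsilon(y)\,dy=b\int k(u)\,du-\int\Big(\int_0^a k(u+\varepsilon r)\,dr\Big)df(u)\ \longrightarrow\ \int k\,dm_w. \tag{2}$$

Choose a compact interval $K\subset(0,\infty)$ such that $g$ and $g(\cdot-\varepsilon w)$ vanish outside $K\times\mathbb R$ for all small $\varepsilon$. By (2) with $k\ge\mathbf 1_K$, the part of $A^+_{\varepsilon w}$ above $K$ has area $O(\varepsilon)$.

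Now $\ell_\varepsilon\to0$ uniformly on $K$, and $g$ is uniformly continuous. So, uniformly for $x=(y,z)$ in that part of the strip, both $g(x)$ and $g(x-\varepsilon w)$ equal $g(y,f(y))+o(1)$. Both limits therefore follow from (2) with $k(y)=g(y,f(y))$. ∎

### The time spent in the strips

Fix a test function $\varphi(t,x)$ with values in $[0,1]$, and an associated $g\in C_c(Q)$, as follows.

- For parts 1 and 2, take $\varphi(t,x)=\psi(x)$ with $\psi\in C_c(Q)$, and put $g=\psi v$.
- For part 3, take $\varphi\in C_c((0,\infty)\times Q)$, and put $g(x)=\int_0^\infty\varphi(t,x)p_t(x)\,dt$.

Extend $\varphi$ by zero. In both cases, for Borel $A\subset\mathbb R^2$, the weighted occupation time
$$L(A)=\int_0^\infty\varphi(t,X_t)\mathbf 1_A(X_t)\,dt$$
has mean $\int_Ag$. Thus the Lemma says that
$$\varepsilon^{-1}\,\mathbb E\,L(A^\pm_{\varepsilon w})\longrightarrow I_w(g). \tag{3}$$

**The strip below.** If $X_t\in A^-_{\varepsilon\mathbf d}$, then $X_t\in B$ and $X_t+\varepsilon\mathbf d\notin B$. By (a), $X_{t+\varepsilon}\notin B$, so (1) gives $S-\varepsilon\le t\le S$. Consequently
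$$\varepsilon^{-1}L(A^-_{\varepsilon\mathbf d})\le1\qquad\text{and}\qquad\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}L(A^-_{\varepsilon\mathbf d})\le\varphi(S,X_{S-}).$$

This upper limit is zero unless $X_{S-}\in\Gamma$. Indeed, if $X_{S-}\in\partial B\setminus\Gamma$, then $X_{S-}\notin Q$, so $\varphi(S,X_{S-})=0$. If $X_{S-}$ is interior to $B$, then $X_{S-}+\varepsilon\mathbf d\in B$ for small $\varepsilon$. In that case $X_t+\varepsilon\mathbf d\in B$ for all $t<S$, so $L(A^-_{\varepsilon\mathbf d})=0$.

By (3) and the reverse Fatou lemma,
$$I_{\mathbf d}(g)\le\mathbb E\big[\varphi(S,X_{S-});\,X_{S-}\in\Gamma\big]. \tag{4}$$

**The strip above.** Let $w=\mathbf d+(\delta,\delta)$ with $\delta>0$. Suppose that $X_S\in\Gamma$ and $X_{S+\varepsilon}\le X_S+\varepsilon w$. For $S<t\le S+\varepsilon$, we have $X_t\notin B$ by (1), and $X_t-\varepsilon w\le X_S\in B$. Hence $X_t\in A^+_{\varepsilon w}$ for all these $t$. By the strong Markov property at $S$,
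$$\varepsilon^{-1}\,\mathbb E\,L(A^+_{\varepsilon w})\ \ge\ \mathbb E\Big[\frac1\varepsilon\int_S^{S+\varepsilon}\varphi(t,X_t)\,dt;\ X_S\in\Gamma\Big]-\mathbb P(X_\varepsilon\not\le\varepsilon w).$$
Let $\varepsilon\downarrow0$. By (3), (b), right-continuity and bounded convergence,
$$I_w(g)\ge\mathbb E[\varphi(S,X_S);\,X_S\in\Gamma].$$
Since $I_w(g)$ is linear in $w$, letting $\delta\downarrow0$ gives
$$\mathbb E\big[\varphi(S,X_S);\,X_S\in\Gamma\big]\le I_{\mathbf d}(g). \tag{5}$$

### Conclusion

By (c), $X_{S-}\in\Gamma$ implies $\Delta X_S=0$ almost surely. So (4) and (5) give
$$I_{\mathbf d}(g)\ \le\ \mathbb E\big[\varphi(S,X_S);\,X_S\in\Gamma,\ \Delta X_S=0\big]\ \le\ \mathbb E\big[\varphi(S,X_S);\,X_S\in\Gamma\big]\ \le\ I_{\mathbf d}(g).$$
Equality therefore holds throughout.

The middle equality says that $\mathbb E[\psi(X_S);\,X_S\in\Gamma,\ \Delta X_S\ne0]=0$. Letting $\psi\uparrow\mathbf 1_Q$, and recalling (c), completes part 1.

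Locally finite measures on an open subset of Euclidean space are determined by continuous, compactly supported test functions with values in $[0,1]$. The last equality thus gives, for the two choices of $\varphi$ respectively,
$$\mathbb P(X_S\in\Gamma,\ Y_S\in du)=v(u,f(u))\,m_{\mathbf d}(du),$$
$$\mathbb P(X_S\in\Gamma,\ Y_S\in du,\ S\in dt)=p_t(u,f(u))\,dt\,m_{\mathbf d}(du).$$
These are parts 2 and 3. ∎

## 3. Complements

### The endpoint of the graph

Part 1 is stated in [3] for the graph $\{(u,f(u)):u>0\}$, as above. The accompanying display there is written with the equation $z=f(y)$. When $f(0)<\infty$, it could be read as also covering the point $e=(0,f(0))$. That reading is true exactly when $U(\{e\})=0$.

Suppose first that $X$ is not a (possibly killed) compound Poisson process. Then $Y+Z$ is strictly increasing before $\zeta$, so $U$ has no atoms. The expected numbers of jumps from and onto $e$ are $\int U(\{e\})\,\Pi(dx)$ and $\int U(\{e-x\})\,\Pi(dx)$, and both vanish.

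Suppose now that $X$ is compound Poisson. It stays for a positive time at every point it visits, so it almost surely avoids any given $U$-null set. This settles the case $U(\{e\})=0$. If $U(\{e\})>0$, then $X$ visits $e$ with positive probability. Since it avoids $\Gamma$, its next jump leaves $B$, and the extended statement fails. An example is $Y\equiv0$, $Z$ a Poisson process and $f\equiv1$.

### Creeping at the supremum

For completeness we derive the principal application, [3, Theorem 2.2(2)]. The reduction is that of Chaumont and Pellas.

Let $\xi$ be a real Lévy process such that neither $\xi$ nor $-\xi$ is a subordinator. Let $\bar\xi$ be its running supremum, $\tau$ the right-continuous inverse of its local time at the supremum, and $H=\xi_\tau$. We use two standard facts [2, Chapters IV and VI].

- The ladder process $(\tau,H)$ is a bivariate subordinator, and $H_s=\bar\xi_{\tau_s}$ before its lifetime.
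- A stopping time $T$ lies in the range of $\tau$ almost surely on $\{T<\infty,\ \xi_T=\bar\xi_T\}$. This is because the local time either jumps at $T$ or, by the strong Markov property, increases immediately after $T$.

**Corollary.** *Suppose that the renewal measure of $(\tau,H)$ has a continuous density $q^*_t(x)$ on $Q$. Let $T=\inf\{t>0:\xi_t>f(t)\}$. For $0\le t_0<t_1\le\infty$,*
$$\mathbb P\big(\xi_T=\bar\xi_T=f(T),\ t_0<T<t_1\big)=\int_{t_0}^{t_1}q^*_u(f(u))\,\big(d_H\,du-d_\tau\,df(u)\big).$$

*Proof.* Take $X=(\tau,H)$, and suppose that $X_S\in\Gamma$. For $0<r\le\tau_S$ we have $\xi_r\le H_S=f(\tau_S)\le f(r)$. For $S<s<\zeta$ we have $\xi_{\tau_s}>f(\tau_s)$ by (1). Since $\tau$ is right-continuous, $T=\tau_S$, and so $\xi_T=\bar\xi_T=f(T)$.

Conversely, suppose that $0<T<\infty$ and $\xi_T=\bar\xi_T=f(T)$. Then $X_s=(T,f(T))\in\Gamma$ for some $s$, and $s\le S$ by (1). By monotonicity, $X$ stays in $\Gamma$ during $[s,S)$. Since $U(\Gamma)=0$, this forces $s=S$ almost surely.

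The event in the Corollary therefore agrees almost surely with $\{X_S\in\Gamma,\ t_0<\tau_S<t_1\}$, and part 2 of the Theorem applies. ∎
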